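# Finite-variable axiomatisations of S5ⁿ and of representable polyadic and cylindric algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the product modal logic $\mathbf{S5}^n$, equivalently the variety of representable diagonal-free cylindric algebras, can be axiomatised with finitely many variables. For representable polyadic algebras and substitution algebras, one-variable equations suffice on top of the Boolean and additivity laws. This settles the finite-variable axiomatisation problem for the equality-free algebras of $n$-ary relations. With equality, no finite-variable equational basis exists, but we show that first-order sentences in three variables suffice. The proofs develop the counting argument for Seurat games of Egrot and Hirsch.

## 1. Introduction

Five standard varieties algebraise $n$-variable first-order logic. Each has the Boolean operations and the cylindrifications (existential quantifiers).

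| Variety | Further operations |
|---|---|
| $\mathsf{RDf}_n$ | none |
| $\mathsf{RSC}_n$ | replacements of variables |
| $\mathsf{RPA}_n$ | replacements and permutations |
| $\mathsf{RCA}_n$ | diagonals (equality) |
| $\mathsf{RPEA}_n$ | all of these |

The equational theory of $\mathsf{RDf}_n$ is the product modal logic $\mathbf{S5}^n$.

### Previous results

Let $n\ge3$. Monk [Mo] and Johnson [J] proved that $\mathsf{RCA}_n$, $\mathsf{RDf}_n$, $\mathsf{RPA}_n$ and $\mathsf{RPEA}_n$ are not finitely axiomatisable. Bulian and Hodkinson [BH] showed that every axiomatisation of any of these has infinitely many non-canonical sentences. Venema [V] gave a finite calculus for $\mathbf{S5}^n$, but it uses an additional, non-standard inference rule.

The next question is whether infinitely many axioms in *finitely many variables* can suffice. The known answers have been negative.

* Andréka [A] proved that $\mathsf{RCA}_n$ has no finite-variable axiomatisation by equations, or even by prenex universal sentences.
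* Andréka, Németi and Tuza [ANT] proved that every equational basis of $\mathsf{RPEA}_n$ has axioms with arbitrarily many variables, occurring together with a transposition, a diagonal and a cylindrification. They ask whether "equational" can be replaced by "first-order" in this theorem (see their Introduction).
* Kurucz [K] proved that $\mathbf K^n$, $\mathbf{K4}^n$, $\mathbf{S4}^n$, $\mathbf{GL}^n$ and $\mathbf{Grz}^n$ need infinitely many propositional variables.

These theorems do not cover $\mathbf{S5}^n$ or the other diagonal-free varieties. The diagonal-free case is called "a long standing open problem in algebraic logic" in [S2, §3.3]. A negative answer was announced in the preprint [S1]. Its key indistinguishability step is not proved there, and appears as a conjecture in the later [S2]. We show that the answer is positive.

### New results

For each of the five signatures, let $\mathrm{Ax}_k$ consist of

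* a three-variable equational basis for Boolean algebras,
* the law $F(x+y)=Fx+Fy$ for each non-Boolean unary operator $F$, and
* all equations in $k$ fixed variables that are valid in the variety.

This set is recursively enumerable, since validity of an equation reduces to first-order validity. Throughout, $2\le n<\omega$. Let
$$k(n)=\tfrac12\,(4^n-2\cdot3^n+2^n),$$
the number of unordered pairs of incomparable subsets of an $n$-element set.

**Theorem A.** $\mathsf{RDf}_n$ is axiomatised by $\mathrm{Ax}_{k(n)}$. Hence $\mathbf{S5}^n$ is the least normal modal logic containing its theorems in $k(n)$ variables. In particular, nine variables suffice for $\mathbf{S5}^3$.

**Theorem B.** $\mathsf{RSC}_n$ and $\mathsf{RPA}_n$ are axiomatised by $\mathrm{Ax}_1$. Thus a substitution algebra or a polyadic algebra is representable if and only if all its one-generated subalgebras are.

**Theorem C.** $\mathsf{RCA}_n$, $\mathsf{RPEA}_n$ and all their subvarieties are axiomatisable by first-order sentences in three variables.

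Theorem C gives a negative answer to the question from [ANT] stated above. Section 8 shows that Theorem B is optimal and treats infinite dimensions.

### Method

Egrot and Hirsch [EH1, §3, constraint (S1)] show that two reusable colours can count without bound. One colour holds a set while the other marks a smaller set, and then the colours exchange roles. The corresponding two-variable formulas appear in [EH2]. In their work this is an obstacle to a negative result about relation algebras. We use it to obtain positive results, in two ways.

1. Inside an algebra, two sets of coordinates act as the two colours. They peel two arbitrarily large partitions out of a single element (Lemma 2).
2. In the first-order language of algebras, two variables peel off the blocks of an arbitrarily large partition (Section 7).

The element in Lemma 2 is a version of the order relation in the classical example of an infinite one-generated cylindric algebra [HMT]. We also use standard saturation and step-by-step arguments [HH], and the device of splitting relations by sums in a finite group, as in [A]. The main new steps are Lemmas 3 and 4.

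## 2. Preliminaries

### Set algebras

Write $[n]=\{0,\dots,n-1\}$. For $x,y\in U^n$, write $x\equiv_i y$ if they agree outside coordinate $i$. Let $x[i:=u]$ be $x$ with its $i$th entry changed to $u$. For $U\ne\emptyset$, $Y\subseteq U^n$ and $\sigma:[n]\to[n]$, put
$$c_iY=\{x:\exists y\in Y\ (y\equiv_i x)\},\qquad s_\sigma Y=\{x:x\circ\sigma\in Y\},\qquad d_{ij}=\{x:x_i=x_j\}.$$
Then $s_\sigma s_\rho=s_{\sigma\circ\rho}$. For $i\ne j$, the *replacement* $s^i_j$ is $s_\sigma$ for the map $\sigma$ that sends $i$ to $j$ and fixes everything else. In the cylindric signature we define $s^i_jv=c_i(d_{ij}\cdot v)$.

In the two polyadic signatures, $G$ denotes the symmetric group on $[n]$, and each $s_\pi$ with $\pi\in G$ is an operator. In the other signatures $G$ is trivial.

An algebra is *representable* if it embeds in a product of algebras $\wp(U^n)$ of its signature. For $\mathsf{RDf}_n$, allowing units $U_0\times\dots\times U_{n-1}$ gives the same class: pull back along surjections $U\to U_i$.

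We use the classical fact that the representable algebras form a variety; see [HMT, 3.1.108, 5.1.43] and [BH, §2.2]. The standard proof works in all five signatures: the algebras embeddable in a single $\wp(U^n)$ are closed under ultraproducts and have a common discriminator term. It follows that

> if $A\models\mathrm{Ax}_k$, then every $k$-generated subalgebra of $A$ is representable.

Indeed, such a subalgebra is a homomorphic image of the free $k$-generated algebra of the variety. We write $\mathrm{Sg}(e)$ for the subalgebra generated by $e$.

### Calculating in models of $\mathrm{Ax}_1$

Let $A\models\mathrm{Ax}_1$. We may use any one-variable identity that holds in set algebras. In particular, the $c_i$ are commuting additive closure operators, and the substitutions are Boolean endomorphisms.

For $I\subseteq[n]$, let $E_I$ be the composite of all $c_j$ with $j\notin I$. Let $A_I=\{a:E_Ia=a\}$. This is a Boolean subalgebra, consisting of the elements that "depend only on the coordinates in $I$". We have $E_IE_J=E_{I\cap J}$, and $E_Ib$ is the least element of $A_I$ above $b$. Also
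$$E_I(ab)=a\cdot E_Ib\qquad(a\in A_I). \tag{1}$$
Here $\le$ is clear, and $\ge$ follows from $E_Ib\le E_I(ab)+(-a)$. Consequently
$$E_I(ab)=a\cdot E_{I\cap J}\,b\qquad(a\in A_I,\ b\in A_J). \tag{2}$$

If $z\in A_\emptyset$, then $F(za)=z\cdot Fa$ for every non-Boolean unary operator $F$. So the relation $za=zb$ is a congruence, which we call *congruence modulo $z$*.

Partitions are finite and may have zero blocks.

### Supports

In models of $\mathrm{Ax}_1$, every equation is equivalent to one of the form $\tau=0$, where the term $\tau$ begins with $E_\emptyset$. We consider only equations of this form.

A *support* for $\tau(\bar a)$ is a finite Boolean subalgebra $C\subseteq A$ that contains the values at $\bar a$ of all subterms of $\tau$, contains the diagonals if they are in the signature, and is closed under $s_\pi$ for $\pi\in G$. Supports exist because $G$ is a finite group acting by Boolean automorphisms.

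In a diagonal-free signature, a *partial representation* of $C$ is a Boolean homomorphism $h:C\to\wp(V^n)$ such that $h(Fc)=Fh(c)$ whenever $F$ is an operator and $c,Fc\in C$. If $h(\tau(\bar a))\ne\emptyset$, then $\tau=0$ fails in $\wp(V^n)$, by induction on subterms.

So, to prove Theorems A and B, it suffices to find such an $h$ whenever $\tau(\bar a)\neq0$ in a model of the axioms.

### Saturated representations of subalgebras

Let $B$ be a subalgebra of $A$ and $\beta$ an ultrafilter of $B$. Call $a\in A$ *compatible* with $\beta$ if $ab\ne0$ for all $b\in\beta$. Equivalently, $\beta$ contains every element of $B$ above $a$.

An element of $B$ is compatible with $\beta$ exactly when it belongs to $\beta$. If a finite sum is compatible with $\beta$, then so is one of its summands.

**Lemma 1.** Let $B$ be a representable subalgebra of $A\models\mathrm{Ax}_1$, and let $0\ne t_0\in A_\emptyset$. There is a homomorphism $g:B\to\wp(U^n)$ whose ultrafilters $\beta(x)=\{b\in B:x\in g(b)\}$ have the following properties.

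(a) For $a\in A_I$, compatibility of $a$ with $\beta(x)$ depends only on $x|_I$.

(b) $t_0$ is compatible with every $\beta(x)$.

(c) If $a\in A$ and $c_ia$ is compatible with $\beta(x)$, then $a$ is compatible with $\beta(y)$ for some $y\equiv_i x$.

*Proof.* Homomorphisms $B\to\wp(U^n)$ are the models of a first-order theory with an $n$-ary predicate for each $b\in B$. Each nonzero $b$ is nonempty in some model. By compactness, some model has a tuple lying in $g(b)$ for every $b\in B$ above $t_0$. Take an $\omega$-saturated elementary extension of this model.

For (a), suppose $a$ is compatible with $\beta(x)$, $y|_I=x|_I$ and $b\in\beta(y)$. Then $E_Ib\in\beta(x)$, so $a\cdot E_Ib\ne0$. By (1), $ab\ne0$.

Part (b) follows from (a) with $I=\emptyset$.

For (c), the set $\Phi=\{b\in B:b\ge a\}$ is closed under finite meets. For $b\in\Phi$ we have $c_ib\ge c_ia$, so $c_ib\in\beta(x)$. The conditions $x[i:=u]\in g(b)$, for $b\in\Phi$, are therefore finitely satisfiable in $u$. By saturation, one $u$ satisfies them all. ∎

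## 3. The peeling lemma

**Lemma 2.** Let $A\models\mathrm{Ax}_1$, let $I,J\subseteq[n]$, and put $K=I\cap J$. Let $(a_r)_{r<m}$ and $(b_r)_{r<m}$ be partitions of $1$ in $A_I$ and $A_J$ respectively. Suppose that
$$E_Ka_r=E_Kb_r=:w_r\quad\text{and}\quad w_0\ge w_1\ge\dots\ge w_{m-1}.$$
Then all $a_r$ and $b_r$ belong to $\mathrm{Sg}(e)$, where
$$e=\sum_{q<r<m}a_rb_q .$$

*Proof.* Put $u_k=\sum_{r\ge k}a_r$ and $v_k=\sum_{q\ge k}b_q$. By (2),
$$E_J(u_k\cdot -e)=\sum_{k\le r\le q}w_rb_q=v_k,\qquad E_I(v_k\cdot e)=\sum_{k\le q<r}a_rw_q=u_{k+1}.$$
The first calculation uses $b_q\le w_q\le w_r$, and the second uses $a_r\le w_r\le w_q$.

Starting from $u_0=1$, we thus generate $v_0,u_1,v_1,\dots$ in turn. The $a_r$ and $b_r$ are successive differences of the $u_k$ and of the $v_k$. ∎

## 4. Proof of Theorem A

Let $A\models\mathrm{Ax}_{k(n)}$ and $\tau(\bar a)\ne0$, and let $C$ be a support.

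We attach a finite set of labels to each $I\subseteq[n]$. For two incomparable sets, one generator will determine the labels of whichever set locally has fewer. The undetermined labels then lie along a chain of subsets, where they can be chosen successively without conflict.

### Step 1: labels

Put $C_{[n]}=C$. By downward induction on $I\subsetneq[n]$, let $C_I$ be the finite Boolean subalgebra of $A_I$ generated by
$$\{E_Ic:\ c\in C_J,\ J\supsetneq I\}.$$
Let $P_I$ be the set of atoms of $C_I$. For $K\subsetneq I$ and $t\in P_K$, put $P_I(t)=\{a\in P_I:ta\ne0\}$. This set is nonempty. Since $E_Ka\in C_K$ and $t$ is an atom of $C_K$,
$$E_K(ta)=t\qquad(a\in P_I(t)). \tag{3}$$

### Step 2: generators

Fix incomparable $I,J$ and put $K=I\cap J$. For $t\in P_K$, let $m(t)=\min(|P_I(t)|,|P_J(t)|)$. Choose surjections
$$\varphi_t:P_I(t)\to\{0,\dots,m(t)-1\},\qquad \psi_t:P_J(t)\to\{0,\dots,m(t)-1\}.$$
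At least one of the two is a bijection. For $r<\max_t m(t)$, define
$$a_r=\sum\{ta: t\in P_K,\ a\in P_I(t),\ \varphi_t(a)=r\}.$$
Define $b_r$ in the same way from $J$ and $\psi_t$. These are partitions of $1$ in $A_I$ and $A_J$. By (3),
$$E_Ka_r=E_Kb_r=\sum\{t:m(t)>r\}.$$
Lemma 2 gives one element $e_{\{I,J\}}$ that generates all $a_r$ and $b_r$.

Let $B$ be generated by the $k(n)$ elements $e_{\{I,J\}}$. Then $B$ is representable. Taking the side on which the surjection is a bijection gives:

> $(*)$ For incomparable $I,J$ and $t\in P_{I\cap J}$, there are $L\in\{I,J\}$ and a partition of $1$ in $B$ such that, for each block $b$, the element $tb$ lies below a single member of $P_L$.

### Step 3: gluing

**Lemma 3.** Let $\beta$ be an ultrafilter of $B$, and let $\mathcal D$ be a nonempty downward closed family of subsets of $[n]$. Let $\lambda_I\in P_I$ for $I\in\mathcal D$. Suppose $\prod_{K\subseteq I}\lambda_K$ is compatible with $\beta$ for each $I\in\mathcal D$. Then $\prod_{I\in\mathcal D}\lambda_I$ is compatible with $\beta$.

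*Proof.* We use induction on $|\mathcal D|$. If $\mathcal D$ has only one maximal member, the conclusion is one of the hypotheses.

Otherwise take distinct maximal members $I,J$, and apply $(*)$ with $t=\lambda_{I\cap J}$. We obtain $L\in\{I,J\}$, $b\in\beta$ and $a\in P_L$ with $tb\le a$. The hypothesis for $L$ gives $\lambda_Ltb\ne0$, so $a=\lambda_L$.

The family $\mathcal D'=\mathcal D\setminus\{L\}$ is downward closed and contains $I\cap J$. By induction, $w=\prod_{K\in\mathcal D'}\lambda_K$ is compatible with $\beta$. Since $b\in\beta$, so is $wb$. Now $wb\le tb\le\lambda_L$, so $wb\le w\lambda_L$. Hence $w\lambda_L$ is compatible with $\beta$. ∎

### Step 4: labelling a larger base

We have $\tau(\bar a)=E_\emptyset\tau(\bar a)\in C_\emptyset$. Choose $t_0\in P_\emptyset$ below $\tau(\bar a)$, and apply Lemma 1 to $B$ and $t_0$.

Choose an integer $M$ and surjections $\nu_I:\mathbb Z/M\to P_I$ for all $I$. Put
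$$V=U\times(\mathbb Z/M)^{\wp([n])}.$$
For $x\in V^n$ write $x_i=(\bar x_i,\gamma_i)$, so that $\bar x\in U^n$. For $I\neq\emptyset$, define the *preferred label*
$$\rho_I(x)=\nu_I\Big(\sum_{i\in I}\gamma_i(I)\Big),$$
where the sum is taken in $\mathbb Z/M$. This label depends only on $x|_I$. By changing $\gamma_i$ alone, we can give all the $\rho_I(x)$ with $i\in I$ any prescribed values simultaneously.

By induction on $|I|$, we define $\lambda_I(x)\in P_I$ so that

* $\lambda_I(x)$ depends only on $x|_I$, and
* $\Lambda_I(x):=\prod_{K\subseteq I}\lambda_K(x)$ is compatible with $\beta(\bar x)$.

Put $\lambda_\emptyset(x)=t_0$. For $I\ne\emptyset$, call $a\in P_I$ *admissible at $x$* if $a\cdot\prod_{K\subsetneq I}\lambda_K(x)$ is compatible with $\beta(\bar x)$.

Lemma 3, applied to the proper subsets of $I$, shows that $\prod_{K\subsetneq I}\lambda_K(x)$ is compatible with $\beta(\bar x)$. Since $\sum P_I=1$, an admissible label exists. By Lemma 1(a), admissibility depends only on $x|_I$.

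Let $\lambda_I(x)=\rho_I(x)$ if this label is admissible. Otherwise take the first admissible label in a fixed ordering of $P_I$. Both requirements hold.

### Step 5: the partial representation

For $c\in C$ put $h(c)=\{x\in V^n:\lambda_{[n]}(x)\le c\}$. This defines a Boolean homomorphism. Since $\lambda_{[n]}(x)\lambda_I(x)\ne0$,
$$x\in h(c)\iff\lambda_I(x)\le c\qquad(c\in C\cap C_I). \tag{4}$$
In particular, $h(\tau(\bar a))=V^n$.

Suppose $c,c_ic\in C$, and put $H=[n]\setminus\{i\}$. Then $c_ic\in C_H$. By (4), the set $h(c_ic)$ is closed under $\equiv_i$. It contains $h(c)$, so it contains $c_ih(c)$.

Conversely, let $x\in h(c_ic)$ and put $w=\Lambda_H(x)\in A_H$. By (4), $w\le c_ic$, so $c_i(wc)=w$ by (1). Lemma 1(c) gives $u\in U$ such that $wc$ is compatible with $\beta(\bar x[i:=u])$.

Extend $\beta(\bar x[i:=u])\cup\{wc\}$ to an ultrafilter $\mu$ of $A$. Let $\mu_I$ be the member of $P_I$ that lies in $\mu$. Then $\mu_{[n]}\le c$, and $\mu_I=\lambda_I(x)$ for $I\subseteq H$.

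Choose $y\equiv_i x$ with $\bar y_i=u$ and with $\rho_I(y)=\mu_I$ whenever $i\in I$. We show by induction on $|I|$ that $\lambda_I(y)=\mu_I$ for all $I$.

* If $i\notin I$, this holds because $y|_I=x|_I$.
* If $i\in I$, the preferred label $\mu_I$ is admissible at $y$, because $\prod_{K\subseteq I}\mu_K\in\mu$ and $\beta(\bar y)\subseteq\mu$.

Thus $y\in h(c)$, and so $x\in c_ih(c)$. Hence $h$ is a partial representation, and $\mathrm{Ax}_{k(n)}$ axiomatises $\mathsf{RDf}_n$.

Finally, consider the least normal logic containing the $k(n)$-variable theorems of $\mathbf{S5}^n$. Its Lindenbaum algebra satisfies $\mathrm{Ax}_{k(n)}$, and so is representable. That logic therefore contains all of $\mathbf{S5}^n$. ∎

## 5. One generator for lower-dimensional elements

From now on the signature contains or defines the replacements. They allow us to combine several applications of Lemma 2 in one element.

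**Lemma 4.** Let $A\models\mathrm{Ax}_1$ and $0\ne z_0\in A_\emptyset$. Let $S\subseteq A$ be finite, with each member fixed by some $c_i$. Then there is $e\in A$ such that $z=E_\emptyset e$ satisfies $0\ne z\le z_0$, and $za\in\mathrm{Sg}(e)$ for all $a\in S$.

*Proof.* Put $\ell=n-1$. If $c_ia=a$ and $i\ne\ell$, then $a'=s^\ell_ia$ is fixed by $c_\ell$, and $a=s^i_\ell a'$. Hence $za=s^i_\ell(za')$ for every $z\in A_\emptyset$. Replacing $a$ by $a'$, we may assume $S\subseteq A_{[\ell]}$.

**The partitions.** Let $D_\ell$ be the Boolean algebra generated by $S\cup\{z_0\}$. For $k=\ell-1,\dots,0$, let $D_k$ be the Boolean algebra generated by the elements $c_kd$ and, if $k\ge1$, the elements $s^k_{k-1}d$, for $d\in D_{k+1}$. Each $D_k$ is finite, is contained in $A_{[k]}$, and contains $z_0$. Let $Q_k$ be its set of atoms.

For $k<\ell$ and $t\in Q_k$, list the members of $Q_{k+1}$ that meet $t$ as $a_{t,0},\dots,a_{t,m(t)-1}$. As in (3), $c_k(ta_{t,r})=t$.

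If $k\ge1$, the elements $s^k_{k-1}a$, for $a\in Q_{k+1}$, partition $1$ in $D_k$. So exactly one such $a$ has $t\le s^k_{k-1}a$. This $a$ meets $t$, because $s^k_{k-1}a\le c_ka$. We list it first, as $a_{t,0}$.

Put
$$a^k_r=\sum_{t\in Q_k,\ m(t)>r}t\,a_{t,r},\qquad b^k_r=s^k_\ell a^k_r,\qquad e_k=\sum_{q<r}a^k_rb^k_q .$$
Lemma 2 applies with $I=[k+1]$ and $J=[k]\cup\{\ell\}$, since
$$E_{[k]}b^k_r=E_{[k]}a^k_r=\sum\{t\in Q_k:m(t)>r\}.$$
Therefore every $a^k_r$ lies in $\mathrm{Sg}(e_k)$.

**Combining the generators.** Let $1\le k<\ell$. The map $s^k_{k-1}$ fixes each $t\in Q_k$, so the choice of $a_{t,0}$ gives $s^k_{k-1}a^k_0=1$. As $e_k\le-a^k_0$, it follows that $s^k_{k-1}e_k=0$. For $j<k$, the element $e_j$ is fixed by $c_k$, so $s^k_{k-1}e_j=e_j$.

Put $f_k=e_0\oplus\dots\oplus e_k$, where $\oplus$ is symmetric difference. Then
$$s^k_{k-1}f_k=f_{k-1},\qquad e_k=f_k\oplus f_{k-1}.$$
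Thus $f=f_{\ell-1}$ generates every $e_k$, and hence every $a^k_r$.

**Recovering $S$.** Choose $t_0\in Q_0$ below $z_0$. We claim that each element of $D_k$ is congruent modulo $t_0$ to an element of $\mathrm{Sg}(f)$. For $k=0$, each element is congruent to $0$ or $1$. The induction step follows from
$$a=\sum\{t\,a^k_r:\ t\in Q_k,\ a_{t,r}=a\}\qquad(a\in Q_{k+1}).$$

Replacing $f$ by $-f$ if necessary, assume $t_0f\ne0$. Put $e=t_0f$ and $z=E_\emptyset e$. Then $0\ne z\le t_0$, and $e$ is congruent to $f$ modulo $z$.

For each $a\in S$ there is therefore a unary term $T$ with $za=z\,T(f)=z\,T(e)$. This element lies in $\mathrm{Sg}(e)$. ∎

## 6. Proof of Theorem B

Let $A\models\mathrm{Ax}_1$ and $\tau(\bar a)\ne0$, and let $C$ be a support. Apply Lemma 4 with $z_0=\tau(\bar a)$ and with $S$ the set of all $c_ic$ and $s^i_jc$, for $c\in C$.

Pass to the quotient modulo $z$, and replace $C$ by its image. We may then assume that
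$$\tau(\bar a)=1\ne0\quad\text{and}\quad c_ic,\ s^i_jc\in B:=\mathrm{Sg}(e)\quad(c\in C).$$
The algebra $B$ is representable. Apply Lemma 1 with $t_0=1$. Let $P$ be the set of atoms of $C$.

We construct a set $V\supseteq U$, a retraction $v\mapsto\bar v$ of $V$ onto $U$, and a map $\lambda:V^n\to P$ with the following properties.

* **(L1)** $\lambda(x)$ is compatible with $\beta(\bar x)$.
* **(L2)** $\lambda(x)=s_\pi\lambda(x\circ\pi)$ for $\pi\in G$.
* **(L3)** If $i\neq j$ and $x_i=x_j$, then $s^i_j\lambda(x)\in\beta(\bar x)$.
* **(L4)** Suppose the entries of $x$ outside coordinate $i$ are distinct, $u\in U$, and $p\in P$ is compatible with $\beta(\bar x[i:=u])$. Then $\lambda(y)=p$ for some $y\equiv_i x$.

### The base and the injective tuples

Start with $V_0=U$. To form $V_{k+1}$, consider every $(x,i,u,p)$ as in (L4) with $x\in V_k^n$. Add a new point $v$ with $\bar v=u$, and prescribe $\lambda(x[i:=v])=p$. Let $V=\bigcup_kV_k$.

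Each prescribed tuple is injective. It has a unique most recently added entry, and that entry determines the tuple. Thus distinct prescribed tuples lie in distinct $G$-orbits.

In each remaining orbit of injective tuples, choose a representative $y$ and give it any label compatible with $\beta(\bar y)$.

The group $G$ acts freely on injective tuples, so these labels extend uniquely to all injective tuples subject to (L2). The extension satisfies (L1), since $s_\pi$ is a Boolean automorphism of $A$ that carries $\beta(\bar x\circ\pi)$ onto $\beta(\bar x)$. Property (L4) holds by construction.

### The non-injective tuples

Suppose $x_i=x_j$ with $i\ne j$. The elements $s^i_jp$, for $p\in P$, partition $1$ in $B$. Let $\lambda(x)$ be the unique $p$ with $s^i_jp\in\beta(\bar x)$.

This does not depend on the choice of $(i,j)$. To see this, let $\sigma(k)$ be the least $k'$ with $x_{k'}=x_k$. Then $s_\sigma$ is a composite of replacements, $\bar x\circ\sigma=\bar x$, and $s_\sigma s^i_j=s_\sigma$. Hence
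$$s^i_jp\in\beta(\bar x)\iff s_\sigma s^i_jp\in\beta(\bar x)\iff s_\sigma p\in\beta(\bar x).$$
The last condition does not mention $i$ or $j$. So (L3) holds.

For (L1), let $b\in\beta(\bar x)$. Since $\bar x_i=\bar x_j$, also $s^i_jb\in\beta(\bar x)$. Thus $s^i_j(\lambda(x)\,b)\in\beta(\bar x)$, and so $\lambda(x)\,b\ne0$.

For (L2), let $y=x\circ\pi$ and $p=\lambda(y)$, and now choose $i\neq j$ with $y_i=y_j$. From $s^i_jp\in\beta(\bar y)$ we get
$$s^{\pi(i)}_{\pi(j)}s_\pi p=s_\pi s^i_jp\in\beta(\bar x).$$
Since $x_{\pi(i)}=x_{\pi(j)}$, this says that $\lambda(x)=s_\pi p$.

### Verification

Put $h(c)=\{x:\lambda(x)\le c\}$ for $c\in C$. This is a Boolean homomorphism with $h(\tau(\bar a))=V^n$. It preserves permutations by (L2). From (L1) and (L3) respectively,
$$x\in h(c)\iff c\in\beta(\bar x)\qquad(c\in C\cap B), \tag{5}$$
$$x\in h(c)\iff s^i_jc\in\beta(\bar x)\qquad(c\in C,\ x_i=x_j,\ i\neq j). \tag{6}$$

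*Replacements.* Suppose $c,s^i_jc\in C$, and let $y=x[i:=x_j]$. The element $s^i_jc\in B$ is fixed by $c_i$. By (6) and (5),
$$y\in h(c)\iff s^i_jc\in\beta(\bar y)\iff s^i_jc\in\beta(\bar x)\iff x\in h(s^i_jc).$$

*Cylindrifications.* Suppose $c,c_ic\in C$. By (5), $h(c_ic)$ is closed under $\equiv_i$, so it contains $c_ih(c)$. Conversely, let $x\in h(c_ic)$, so that $c_ic\in\beta(\bar x)$. There are two cases.

* Suppose $x_j=x_k$ for distinct $j,k\ne i$. Then $c_is^j_kc=s^j_kc_ic\in\beta(\bar x)$. Since $s^j_kc\in B$, there is $u\in U$ with $s^j_kc\in\beta(\bar x[i:=u])$. By (6), $x[i:=u]\in h(c)$.
* Otherwise, Lemma 1(c) gives $u\in U$ and an atom $p\le c$ of $C$ that is compatible with $\beta(\bar x[i:=u])$. By (L4), some $y\equiv_i x$ lies in $h(c)$.

In both cases $x\in c_ih(c)$. So $h$ is a partial representation. ∎

## 7. Proof of Theorem C

With equality we can no longer duplicate points of the base. Instead we use the two-colour strategy of [EH1] in the axioms themselves.

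Let $\mathcal V$ be a subvariety of $\mathsf{RCA}_n$ or $\mathsf{RPEA}_n$. Let $A$ satisfy all three-variable sentences true in $\mathcal V$. In particular, $A\models\mathrm{Ax}_1$. Suppose for a contradiction that $\tau=0$ is valid in $\mathcal V$ but $\tau(\bar a)\ne0$ in $A$. We find a three-variable sentence $\chi$ that is true in $A$ and false in every member of $\mathcal V$.

### Describing one block

Let $C$ be a support, with set of atoms $P$. In this section $F$ ranges over the $c_i$ and the $s^i_j$. Lemma 4 gives $e\in A$, with $0\ne z=E_\emptyset e\le\tau(\bar a)$, and unary terms $T_{F,p}$ such that
$$T_{F,p}(e)=z\cdot Fp\qquad(p\in P).$$
For $c\in C$, let $T^*_{F,c}$ be the term $\sum_{p\le c}T_{F,p}$.

For $p\in P$, let $\theta_p(v,w)$ be the conjunction of the following quantifier-free conditions.

1. $Fv=T_{F,p}(w)$, for each $F$.
2. Whenever $c,Fc\in C$: the condition $v\le T^*_{F,c}(w)$ if $p\le Fc$, and $v\cdot T^*_{F,c}(w)=0$ otherwise.
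3. For all $i,j$: the condition $v\le d_{ij}$ if $p\le d_{ij}$, and $v\cdot d_{ij}=0$ otherwise.
4. $v=0$, if $p\not\le\tau(\bar a)$.

Then $A\models\theta_p(zp,e)$.

Let $p_1,\dots,p_m$ represent the $G$-orbits in $P$. Let $\Theta_r(v,w)$ be the conjunction, over all $\pi,\rho\in G$, of

* $\theta_{s_\pi p_r}(s_\pi v,w)$, and
* $s_\pi v=s_\rho v$ if $s_\pi p_r=s_\rho p_r$, and $s_\pi v\cdot s_\rho v=0$ otherwise.

Consider the following statement.

> $(\dagger)$ There are $w\ne0$ and $v_1,\dots,v_m$ such that $\Theta_r(v_r,w)$ holds for every $r$, and the $m$ elements $\sum_{\pi\in G}s_\pi v_r$ partition $E_\emptyset w$.

It holds in $A$, with $w=e$ and $v_r=zp_r$.

### The statement $(\dagger)$ fails throughout $\mathcal V$

Suppose it holds in $A'\in\mathcal V$, and put $z'=E_\emptyset w\ne0$. For $p=s_\pi p_r$ define $p'=s_\pi v_r$. By the formulas $\Theta_r$, this is well defined, the elements $p'$ partition $z'$, and $\theta_p(p',w)$ holds.

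The map $c\mapsto c'=\sum_{p\le c}p'$ is a Boolean homomorphism from $C$ to the Boolean algebra of elements below $z'$. It commutes with each $s_\pi$. By condition 3, it sends $d_{ij}$ to $z'd_{ij}$.

Suppose $c,Fc\in C$. Condition 1 gives $F(c')=T^*_{F,c}(w)$, and this element lies below $Fz'=z'$. Condition 2 then gives $F(c')=(Fc)'$.

By induction, $(\eta(\bar a))'=z'\cdot\eta(\bar a')$ for every subterm $\eta$ of $\tau$. Condition 4 gives $(\tau(\bar a))'=z'$. Hence $\tau(\bar a')\ne0$, contrary to $A'\in\mathcal V$.

### Three variables express $(\dagger)$

Write $x^\circ$ for the term $\prod_{\pi\in G}s_\pi x$. Define formulas in the variables $x,y,w$ by downward recursion:
$$\psi_{m+1}(x,w):\quad x^\circ=0,$$
$$\psi_r(x,w):\quad\exists y\,\big(y\le x^\circ\ \wedge\ \Theta_r(x^\circ\cdot-y,\,w)\ \wedge\ \psi_{r+1}(y,w)\big).$$
Here $\psi_{r+1}(y,w)$ is obtained from $\psi_{r+1}(x,w)$ by interchanging all occurrences of $x$ and $y$, both free and bound.

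Choosing $y\le x^\circ$ is the same as choosing $v=x^\circ\cdot-y$ below $x^\circ$. Since $x^\circ$ is $G$-invariant, we then have
$$\sum_{\pi\in G} s_\pi v\le x^\circ,\qquad y^\circ=x^\circ\cdot-\sum_{\pi\in G}s_\pi v.$$
By downward induction, $\psi_r(x,w)$ therefore says that there are $v_r,\dots,v_m$ satisfying $\Theta_r,\dots,\Theta_m$ whose orbit sums partition $x^\circ$. As $(E_\emptyset w)^\circ=E_\emptyset w$, the sentence
$$\chi:\quad\exists w\,\exists x\,\big(w\ne0\ \wedge\ x=E_\emptyset w\ \wedge\ \psi_1(x,w)\big)$$
expresses $(\dagger)$ in every model of $\mathrm{Ax}_1$.

Thus $\neg\chi$ is a three-variable sentence true in $\mathcal V$ and false in $A$. This is the required contradiction. ∎

In negation normal form, the sentences $\neg\chi$ have only universal quantifiers. Andréka's lower bound for prenex universal axioms therefore fails as soon as universally quantified variables may be reused.

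## 8. Complements

**Optimality of Theorem B.** The basis $\mathrm{Ax}_1$ uses three variables in total, and no equational basis uses only two. Diamond and McKinsey [DM] constructed a non-Boolean algebra all of whose two-generated subalgebras are Boolean. Expand it by interpreting every additional operator as the identity. Its two-generated subalgebras then embed in powers of the set algebra with a one-point base. So it satisfies all valid two-variable equations, but is not representable.

**Infinite dimensions.** Let $\alpha$ be an infinite ordinal. Define the varieties of dimension $\alpha$ as those generated by the algebras $\wp(U^\alpha)$. In the polyadic signatures, allow only permutations of finite support; this gives the quasi-polyadic algebras.

**Corollary.** The representable substitution algebras and the representable quasi-polyadic algebras of dimension $\alpha$ are axiomatised by $\mathrm{Ax}_1$. The representable cylindric algebras and the representable quasi-polyadic equality algebras of dimension $\alpha$ have three-variable first-order axiomatisations.

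*Proof.* Each equation involves only a finite set $\Delta\subseteq\alpha$ of indices, and we may take $|\Delta|\ge2$. The $\Delta$-reduct of $\wp(U^\alpha)$ is isomorphic to a direct power of $\wp(U^\Delta)$. So an algebra belongs to the variety if and only if all these finite-dimensional reducts are representable. Apply Theorem B or Theorem C to each reduct. ∎

**What remains open.** We do not claim that the bound $k(n)$ in Theorem A is optimal, and we do not know whether a bound independent of $n$ exists. Our results also leave open the finite-variable first-order problem for representable relation algebras, which motivated [EH1]. Lemma 4 stores information in a spare coordinate, and elements of a relation algebra do not have one.
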